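\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pr}{\mathrm{pr}}
\allowdisplaybreaks

\begin{document}
\title{Two-Database Private Information Retrieval\\ with Polylogarithmic Upload}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private information retrieval (PIR), a user obtains one of $K$ messages from non-communicating databases, none of which may learn which one. It is open whether two databases suffice for communication polylogarithmic in $K$. The best known scheme uploads $(\log K)^{O(\log\log K)}$ bits and downloads as many per desired bit. We answer the question affirmatively in the information theoretic formulation, where messages may be long. Our linear scheme is perfectly private, uploads $O(\log^4K(\log\log K)^2)$ bits in total, and downloads $O(\log K\log\log K)$ symbols per desired symbol. For every $\epsilon>0$, both costs can be kept polylogarithmic with messages of only $K^\epsilon$ bits. Conversely, every linear two-database scheme with download cost $\eta\le K^{1/5}$ uploads $\Omega(\log^2K/\log(4\eta))$ bits, whatever the field and the message size. For any number of databases, linear schemes that approach capacity also need a superlogarithmic upload. The case of one-bit messages remains open.
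\end{abstract}

\section{Introduction}

The study of PIR has followed two lines. The first takes each message to be one bit and counts all communication \cite{CGKS}. The second lets the messages grow, reuses one query for all parts of a message, and counts only the download. In this paper we keep the long messages of the second line and ask the question of the first: how short can the queries be?

\subsection{The Download Cost}
Sun and Jafar \cite{SJ_BIA} connected PIR to blind interference alignment and found the optimal download cost for two messages. They later showed that with $K$ messages and $N$ databases the optimal cost is $1+1/N+\cdots+1/N^{K-1}$ downloaded symbols per desired symbol \cite{SJ_cap}. Its reciprocal is the capacity. Attaining capacity exactly takes an upload linear in $K$ \cite{TSC,SJ_LDC}. With three or more databases, a constant download cost is compatible with a sublinear upload \cite{FIKW}.

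The upload also has a coding theoretic meaning. The answers to all possible queries form a locally decodable code \cite{KT}, and the upload is essentially the logarithm of its length. The download cost measures how much longer the code symbols are than the message symbols.

\subsection{The Upload Cost}
For two databases and one-bit messages, Chor et al.\ \cite{CGKS} achieved total communication $O(K^{1/3})$, and Dvir and Gopi \cite{DG} achieved $2^{O(\sqrt{\log K\log\log K})}$. Very recently Ball, Podolskii and Prior \cite{BPP} reached $(\log K)^{O(\log\log K)}$, and asked whether $(\log K)^{O(1)}$ is possible. To our knowledge, no two-database scheme with polylogarithmic upload and polylogarithmic download cost was known for any message size.

The published lower bounds on total communication are constant multiples of $\log K$ (see \cite{WdW}, and \cite{BPP} for the current constant). Much stronger bounds on the upload hold when the answers are a few bits \cite{GKST,KdW} or a single field symbol \cite{DS}. They give nothing for long messages.

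\subsection{Overview of Contribution}
Our main contribution is a two-database scheme in which both costs are polylogarithmic. The table compares it with earlier schemes.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
Scheme & Upload (bits) & Download cost & Message size (bits)\\ \hline
\cite{CGKS} & $2K$ & $2$ & $1$\\
\cite{DG} & $2^{O(\sqrt{\log K\log\log K})}$ & $2^{O(\sqrt{\log K\log\log K})}$ & $1$\\
\cite{BPP} & $(\log K)^{O(\log\log K)}$ & $(\log K)^{O(\log\log K)}$ & $1$\\
Theorem \ref{thm:main} & $O(\log^4K(\log\log K)^2)$ & $O(\log K\log\log K)$ & $K^{O(\log\log K)}$\\
Theorem \ref{thm:trade} & $(\log K)^{O(1/\epsilon)}$ & $(\log K)^{O(1/\epsilon)}$ & $K^{\epsilon}$
\end{tabular}
\end{table}

We take the following starting point from \cite{BPP}. One database sees a masked index together with masked products of that index and the mask. The other sees the masks, and supplies a correction that has low degree in the masked index. In \cite{BPP} the degree falls by a constant factor in each of $\Theta(\log\log K)$ stages, and each stage multiplies the upload by a power of $\log K$. Two further ideas let us use a single stage.

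The first idea is list decoding. The masked products carry a codeword that describes the mask. The first database interpolates its answer over all the candidates in a list, and the user evaluates it at the true mask. This lowers the degree of the correction by a factor that can be as large as we like. The second idea is an alignment of the corrections. The correction for one desired symbol is still a polynomial with too many coefficients to download. We store each message as the derivatives of one polynomial at one point, as in multiplicity codes \cite{KSY}. The corrections for all the symbols of the message are then derivatives of a few common polynomials, which are not much larger than the message. (Derivatives were used differently in PIR in \cite{WY}.)

We complement the scheme with a converse for linear schemes of arbitrary message size. It bounds the dimension of the span of tensor powers of the answers, by an induction on the degree similar in spirit to the recursion used for matching vector families in \cite{Saraogi}. To make the bound independent of the message size we pass to a densest subsystem, in the manner of Harder and Narasimhan \cite{HN}, and use a leave-one-out argument of the kind familiar in learning theory.

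\section{System model}\label{sec:model}
Logarithms are to base $2$, and $[n]=\{1,\cdots,n\}$. Each of $N$ databases stores $K$ messages $W_1,\cdots,W_K\in\F^L$, where $\F$ is a finite field. To retrieve $W_i$, the user draws queries $(Q_1^{[i]},\cdots,Q_N^{[i]})$, independently of the messages, from finite sets $\cQ_1,\cdots,\cQ_N$. Database $j$ receives $Q_j^{[i]}$ and returns an answer $A_j^{[i]}$ determined by its query and the messages. We require, for all values of the messages,
\begin{align}
\mbox{[Correctness]}\quad & W_i \mbox{ is a function of $i$, the queries and the answers,}\\
\mbox{[Privacy]}\quad & \mbox{for each $j$, the distribution of $Q_j^{[i]}$ does not depend on $i$.}
\end{align}
The upload $U$, and the download cost $\eta$, are
\begin{equation}
U\triangleq\sum_{j=1}^N\log|\cQ_j|,\qquad \eta\triangleq\frac1L\sum_{j=1}^N\E\big[\mbox{number of symbols in }A_j^{[i]}\big].
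\end{equation}
A scheme for length $L$ serves every multiple of $L$ with the same $U$ and $\eta$, by reusing the queries.

A scheme is \emph{linear} if, for each fixed query, the answer is a linear function of the messages. The dependence on the query is arbitrary. Let $\cW_k$ be the $L$-dimensional space of linear functionals of $W_k$, and let $V_q\subseteq\cW_1\oplus\cdots\oplus\cW_K$ be the span of the functionals that are returned for query $q$. Correctness implies that, with probability one,
\begin{equation}\label{span}
\cW_i\subseteq V_{Q_1^{[i]}}+\cdots+V_{Q_N^{[i]}}.
\end{equation}
Otherwise some tuple of messages with $W_i\ne0$ would give the same answers as the zero tuple.

Let $U^*(K,\eta)$ be the least upload of a linear two-database scheme with download cost at most $\eta$, over all fields and all $L$.

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all sufficiently large $K$,
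\begin{align}
U^*(K,\eta)&\le C\log^4K\,(\log\log K)^2 &&\mbox{if }\ \eta\ge C\log K\log\log K,\label{ub}\\
U^*(K,\eta)&\ge \frac{\log^2K}{12\log(4\eta)}-3 &&\mbox{if }\ 1\le\eta\le K^{1/5}.\label{lb}
\end{align}
\end{theorem}

Thus, at polylogarithmic download cost, the optimal upload of linear schemes lies between $(\log K)^{2-o(1)}$ and $(\log K)^{4+o(1)}$. The bound (\ref{ub}) is the case $h=2$ of a family of schemes that trades the two costs against the message size.

\begin{theorem}\label{thm:trade}
For all integers $h,m\ge2$ and $K\le h^m$ there is a linear two-database scheme with
\[
U=O\big(h^2m^4\log^2(hm)\big),\qquad \eta=O\big(hm\log(hm)\big),\qquad L\log|\F|\le\big(O(m\log(hm))\big)^{m+1}.
\]
In particular, for fixed $0<\epsilon\le1$ and large $K$, messages of at most $K^\epsilon$ bits suffice for $U,\eta\le(\log K)^{O(1/\epsilon)}$.
\end{theorem}

The converse applies to any number of databases when the download cost is near its optimal limiting value $N/(N-1)$.

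\begin{theorem}\label{thm:cap}
For all sufficiently large $K$, all $N\ge2$ and $K^{-1/10}\le\delta\le\frac1{2N}$, every linear scheme with $\eta\le(1+\delta)\frac N{N-1}$ has
\[
U\ge\frac{\log^2K}{500N\delta}.
\]
\end{theorem}

A scheme is $T$-private if the joint distribution of any $T$ queries does not depend on $i$.

\begin{corollary}\label{cor}
For every fixed $T$ and all sufficiently long messages, there is a $T$-private scheme with $T+1$ databases in which $U$ and $\eta$ are polylogarithmic in $K$.
\end{corollary}

The proofs are in Section \ref{sec:proof}. We first show the main steps in the smallest setting.

\subsection{Degree two, $L=1$}\label{sec:example}

\subsubsection{Achievability}
Suppose both databases know a symmetric bilinear form $P$ on $\F^{m+1}$, where $\F=\F_{p^m}$. The user has $x\in\F_p^m$ and wants $P(\tilde x,\tilde x)$, where $\tilde x=(1,x)$. Fix a bijection $\alpha\mapsto\hat\alpha$ from $\F_p^m$ to $\F$.

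The user draws a uniform mask $\alpha\in\F_p^m$ and sets $u=x+\alpha$. For $a\in\F_p^m$, let $P_a$ be $P$ composed in each argument with the linear map $(y_0,y)\mapsto(y_0,y-y_0a)$. Then $P_\alpha(\tilde u,\tilde u)=P(\tilde x,\tilde x)$. For $s=1,2$ the user draws vectors $\beta_{s,a}\in\F_p^{m+1}$, $a\in\F_p^m$, uniformly subject to $\sum_a\beta_{s,a}=0$. Database 2 receives $\alpha$ and $\beta$. Database 1 receives
\[
v_{s,a}=\beta_{s,a}+\mathbf 1[a=\alpha]\,\tilde u .
\]
These vectors reveal $u$, because $\sum_av_{s,a}=\tilde u$, and nothing else.

For each pair $(a,a')$, let $R_{a,a'}(Z)$ be a polynomial of degree at most one, with bilinear forms as coefficients, that equals $P_a$ at $\hat a$ and $P_{a'}$ at $\hat a'$. Database 1 returns the two coefficients of $G(Z)=\sum_{a,a'}R_{a,a'}(Z)(v_{1,a},v_{2,a'})$. We have
\[
G(\hat\alpha)-P(\tilde x,\tilde x)=\sum_{a,a'}\big(R_{a,a'}(\hat\alpha)-P_\alpha\big)(v_{1,a},v_{2,a'})
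=\sum_{a\ne\alpha,\ a'\ne\alpha}\big(R_{a,a'}(\hat\alpha)-P_\alpha\big)(\beta_{1,a},\beta_{2,a'}).
\]
The interference on the right does not involve $u$, so Database 2 can send it as one symbol.

The upload here is large, because $a$ runs over all possible masks. In the general scheme $P$ has many arguments, and each one carries only one symbol of a codeword for $\alpha$. A few copies of $\tilde u$ then survive in the interference, and we use the length of the message to absorb them.

\subsubsection{Converse}
Let $L=1$, let $w_k$ span $\cW_k$, and suppose that $\dim V_q\le c$ for all $q$. A query pair $(q,q')$ for message $k$ gives $f\in V_q$ and $f'\in V_{q'}$ with $f-f'=w_k$. Split the messages into two classes $I$ and $J$, and let $\pr_I,\pr_J$ be the projections onto them. If $k\in I$ then $\pr_Jf=\pr_Jf'$, and so
\[
(\pr_J\otimes\pr_I)(f\otimes f-f'\otimes f')=\pr_Jf\otimes w_k.
\]
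Let $B_k$ be the span of $\pr_Jf$ over all query pairs for message $k$. The spaces $B_k\otimes w_k$ are independent, so
\[
(|\cQ_1|+|\cQ_2|)\,c^2\ \ge\ \dim\sum_qV_q\otimes V_q\ \ge\ \sum_{k\in I}\dim B_k.
\]
By privacy each query serves every message, so one expects a typical $B_k$ to have about a $1/c$ fraction of the dimension of $\pr_J\sum_qV_q$. If so, the second tensor factor has gained a factor of order $K/c$. The general proof makes this precise for every $L$ and repeats it about $\log K/\log c$ times.

\section{Proofs}\label{sec:proof}

\subsection{Outer Bound}
We first prove a statement about subspaces and then reduce PIR to it. In Lemma \ref{core} the field is arbitrary.

\begin{lemma}\label{core}
[Tensor growth] Let $\cW=\cW_1\oplus\cdots\oplus\cW_K$ with $\dim\cW_k=r\ge1$, and let $c\ge1$, $0<\theta\le1$. Let $\cQ$ be a finite set of vertices with weights $\mu(q)>0$ of total at most $2$, and with subspaces $V_q\subseteq\cW$ of dimension at most $cr$. For each $k\in[K]$ let $\cE_k$ be a set of edges $e=\{q,q'\}$ with weights $\pi(e)>0$, edges in different sets being regarded as distinct. Suppose that
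\begin{itemize}
\item[(a)] $\cW_k\subseteq V_q+V_{q'}$ for every $\{q,q'\}\in\cE_k$;
\item[(b)] $\cE_k$ has total weight at most $1$, and its edges at $q$ have total weight at most $\mu(q)$;
\item[(c)] all the edges together have weight at least $\theta K$.
\end{itemize}
If $S\ge1$ is an integer and $\lambda\triangleq\dfrac{\theta^2K}{256S^2c^S}\ge1$, then $|\cQ|\ge\frac\theta2\lambda^S$.
\end{lemma}

{\it Proof:} Let $X$ be an $r$-dimensional space and fix isomorphisms $\iota_k:X\to\cW_k$. By (a), for each $e=\{q,q'\}\in\cE_k$ we can order the endpoints and choose linear maps $f_{e,q}:X\to V_q$ and $f_{e,q'}:X\to V_{q'}$ with
\begin{equation}\label{diff}
f_{e,q}-f_{e,q'}=\iota_k.
\end{equation}
For $J\subseteq[K]$, let $\pr_J$ be the projection of $\cW$ onto $\bigoplus_{k\in J}\cW_k$ and let $\cE_J=\bigcup_{k\in J}\cE_k$. Put
\[
\gamma=c\lambda\ge1,\qquad g=\theta K/S\ge256,\qquad \nu=\lceil g/8\rceil.
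\]

A \emph{family of degree $s$ on $J$} consists of a nonzero finite-dimensional space $\cU$ and subspaces $E_e\subseteq X^{\otimes s}\otimes\cU$ for $e\in\cE_J$. Its mass and its span are
\[
\mathrm{mass}(E)=\sum_{e\in\cE_J}\pi(e)\frac{\dim E_e}{r^s\dim\cU},\qquad
\mathrm{Span}_J(E)=\sum_{e\in\cE_J}\sum_{q\in e}\big((\pr_Jf_{e,q})^{\otimes s}\otimes 1\big)(E_e).
\]
We prove by induction on $s=0,\cdots,S$ that every family of degree $s$, on any $J$, satisfies
\begin{equation}\label{claim}
\mathrm{mass}(E)\ge\frac{\theta K+sg}2\quad\Longrightarrow\quad\dim\mathrm{Span}_J(E)\ge\frac\theta2\,\gamma^s\,r^s\dim\cU.
\end{equation}
This suffices. Take $s=S$, $J=[K]$, $\dim\cU=1$ and $E_e=X^{\otimes S}\otimes\cU$. The mass is at least $\theta K=(\theta K+Sg)/2$ by (c). The span lies in $\sum_qV_q^{\otimes S}\otimes\cU$, which has dimension at most $|\cQ|(cr)^S$.

For $s=0$, the total edge weight is at most $K$, so some $E_e$ has dimension at least $\frac\theta2\dim\cU$. This gives (\ref{claim}).

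Now let $s<S$, assume (\ref{claim}) in degree $s$, and let $E$ be a family of degree $s+1$ on $J$ with mass at least $(\theta K+(s+1)g)/2$. Put $\cU'=X\otimes\cU$ and $n_0=r^s\dim\cU'$. We may regard $E$ as a family of degree $s$ with auxiliary space $\cU'$, and its mass is unchanged.

{\it Step 1: densest subsystems.} Let $Z_q=V_q^{\otimes s}\otimes\cU'$ and $\phi_{e,q}=f_{e,q}^{\otimes s}\otimes1$. A \emph{subsystem} $Y$ is a choice of subspaces $Y_q\subseteq Z_q$. Sums, intersections and inclusions of subsystems are taken vertex by vertex. Define
\begin{gather*}
E_e[Y]=\{y\in E_e:\ \phi_{e,q}(y)\in Y_q\mbox{ for both }q\in e\},\\
m_k(Y)=\frac1{n_0}\sum_{e\in\cE_k}\pi(e)\dim E_e[Y],\qquad |Y|=\frac1{n_0}\sum_q\mu(q)\dim Y_q .
\end{gather*}
Then $0\le m_k(Y)\le1$ and $|Y|\le2c^s$. By (b), for $Y\subseteq Y'$,
\begin{equation}\label{lip}
0\le m_k(Y')-m_k(Y)\le|Y'|-|Y|.
\end{equation}
For $I\subseteq J$ let $\Phi_I(Y)=\sum_{k\in I}m_k(Y)-\gamma|Y|$. This function takes finitely many values. It is supermodular,
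\[
\Phi_I(Y+Y')+\Phi_I(Y\cap Y')\ge\Phi_I(Y)+\Phi_I(Y'),
\]
because $E_e[Y]+E_e[Y']\subseteq E_e[Y+Y']$ and $E_e[Y]\cap E_e[Y']=E_e[Y\cap Y']$, while $|\cdot|$ is modular. If $I\subseteq I'$, and $Y$ and $Y'$ maximize $\Phi_I$ and $\Phi_{I'}$ respectively, then
\[
\Phi_{I'}(Y+Y')-\Phi_{I'}(Y')\ge\Phi_I(Y+Y')-\Phi_I(Y')\ge\Phi_I(Y)-\Phi_I(Y\cap Y')\ge0,
\]
so $Y+Y'$ also maximizes $\Phi_{I'}$. Hence each $\Phi_I$ has a unique largest maximizer $Y^I$, and $Y^I\subseteq Y^{I'}$ whenever $I\subseteq I'$.

{\it Step 2: choosing $I$.} Write $\Delta_k(Y)=m_k(Z)-m_k(Y)$. From $\Phi_I(Y^I)\ge\Phi_I(Z)$ we get
\begin{equation}\label{insample}
\sum_{k\in I}\Delta_k(Y^I)\le2\gamma c^s.
\end{equation}
We need a similar bound for $k\notin I$. Note that $|J|\ge\mathrm{mass}(E)\ge g/2\ge2\nu$. Order $J$ uniformly at random as $k_1,k_2,\cdots$, let $I_j=\{k_1,\cdots,k_j\}$, and draw $j$ independently and uniformly from $\{\nu,\cdots,2\nu-1\}$. Then
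\[
\E\,\Delta_{k_{j+1}}(Y^{I_j})\le\E\,\Delta_{k_{j+1}}(Y^{I_{j+1}})+\E\big[|Y^{I_{j+1}}|-|Y^{I_j}|\big]
\le\frac{2\gamma c^s}\nu+\frac{2c^s}\nu\le\frac{4\gamma c^s}\nu .
\]
The first inequality is (\ref{lip}). In the second, the first term uses (\ref{insample}) and the fact that $k_{j+1}$ is uniform on $I_{j+1}$ given $I_{j+1}$, and the second term telescopes over $j$. Given $I_j$, the index $k_{j+1}$ is uniform on $J\setminus I_j$. So there is a set $I\subseteq J$ with $|I|<2\nu$ such that, with $Y=Y^I$ and $J'=J\setminus I$,
\[
\sum_{k\in J'}\Delta_k(Y)\le\frac{4K\gamma c^s}\nu\le\frac{g^2}{64\nu}\le\frac g8,
\]
where we used $\gamma c^s\le\lambda c^S$. The family $(E_e[Y])_{e\in\cE_{J'}}$ has therefore lost at most $2\nu+g/8\le g/2$ of the mass of $E$, and (\ref{claim}) applies to it in degree $s$. Let $\Pi=\pr_{J'}^{\otimes s}\otimes1$ and $B=\sum_q\Pi(Y_q)$. The span of that family lies in $B$, so
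\begin{equation}\label{Bbig}
\dim B\ge\frac\theta2\gamma^sn_0.
\end{equation}

{\it Step 3: the edges of $I$ cover $B$ many times.} For $k\in I$ let
\[
B_k=\sum_{e\in\cE_k}\Pi\phi_{e,q}(E_e[Y])\subseteq B.
\]
The endpoint $q$ of $e$ is immaterial here, by (\ref{diff}) and $\pr_{J'}\iota_k=0$. We claim that
\begin{equation}\label{cover}
\sum_{k\in I}\dim B_k\ge\gamma\dim B.
\end{equation}
List the vertices as $q_1,q_2,\cdots$ and let $B^{(l)}=\sum_{l'\le l}\Pi(Y_{q_{l'}})$, with $B^{(0)}=0$. Put
\[
b_l=\dim B^{(l)}-\dim B^{(l-1)},\qquad b_{l,k}=\dim(B_k\cap B^{(l)})-\dim(B_k\cap B^{(l-1)}).
\]
Replace the single space $Y_{q_l}$ by $Y_{q_l}\cap\Pi^{-1}(B^{(l-1)})$. This lowers $|Y|$ by $\mu(q_l)b_l/n_0$. For an edge $e\in\cE_k$ at $q_l$ with $k\in I$, it lowers $\dim E_e[Y]$ by the dimension of the image of $\Pi\phi_{e,q_l}(E_e[Y])$ in $B^{(l)}/B^{(l-1)}$, which is at most $b_{l,k}$. By (b), it lowers $m_k(Y)$ by at most $\mu(q_l)b_{l,k}/n_0$. Since $Y$ maximizes $\Phi_I$, we must have $\sum_{k\in I}b_{l,k}\ge\gamma b_l$. Summing over $l$ proves (\ref{cover}).

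{\it Step 4: the last tensor factor.} Return to $E$ as a family of degree $s+1$, and apply $\pr_{J'}^{\otimes s}\otimes\pr_I\otimes1$ to $\mathrm{Span}_J(E)$. Let $k\in I$, $e=\{q,q'\}\in\cE_k$ and $y\in E_e$. By (\ref{diff}), the contributions of $y$ at the two endpoints have images that differ by
\[
\big((\pr_{J'}f_{e,q})^{\otimes s}\otimes\iota_k\otimes1\big)(y).
\]
Thus the image of $\mathrm{Span}_J(E)$ contains an isomorphic copy of $B_k$ inside $\cW^{\otimes s}\otimes\cW_k\otimes\cU$, for every $k\in I$. These copies are independent. By (\ref{cover}) and (\ref{Bbig}), $\dim\mathrm{Span}_J(E)\ge\frac\theta2\gamma^{s+1}n_0$. Since $n_0=r^{s+1}\dim\cU$, this is (\ref{claim}) in degree $s+1$.
\hfill\QED

\begin{lemma}\label{reduce}
[Reduction] Consider a linear scheme with $N\ge2$ databases, upload $U$ and download cost at most $\eta$. Let $\sigma=2\eta/N$, $\kappa=1-\eta+\sigma$ and $c\ge1$, and let $\theta$ satisfy
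\begin{equation}\label{theta}
0<\theta\le\kappa-\frac{\sigma(1+1/K)-\kappa}c .
\end{equation}
If $S\ge1$ is an integer and $\lambda=\theta^2K/(256S^2c^S)\ge1$, then $2^U\ge\frac\theta4\lambda^S$.
\end{lemma}

{\it Proof:} Draw the index $k$ uniformly and then draw the queries. Write $V_j$ for the space returned by Database $j$. By privacy, $V_j$ is independent of $k$. Number the databases so that the first two have the largest values of $\E\dim V_j$, and put
\[
\eta_0L=\sum_j\E\dim V_j,\qquad \sigma_0L=\E\dim V_1+\E\dim V_2.
\]
Then $\eta_0\le\eta$ and $\sigma_0\ge2\eta_0/N$. Define
\begin{gather*}
y=\dim\big(\cW_k\cap(V_1+V_2)\big),\qquad a=\max(\dim V_1,\dim V_2),\\
z=\dim(\cW_k\cap V_1)+\dim(\cW_k\cap V_2).
\end{gather*}
By (\ref{span}), $y\ge L-\sum_{j\ge3}\dim V_j$, so $\E y\ge(1-\eta_0+\sigma_0)L$. Reducing $\cW_k\cap(V_1+V_2)$ modulo $V_2$ shows that $y\le\dim V_1+z$, and likewise $y\le\dim V_2+z$. Hence $a\le\dim V_1+\dim V_2-y+z$. Also $\E z\le\sigma_0L/K$, because $\sum_k\dim(\cW_k\cap V)\le\dim V$ for every subspace $V$. Therefore
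\[
\frac{\E[y-a/c]}L\ge(1-\eta_0+\sigma_0)\Big(1+\frac1c\Big)-\frac{\sigma_0(1+1/K)}c .
\]
The right side is nondecreasing in $\sigma_0$, and after substituting $\sigma_0=2\eta_0/N$ it is decreasing in $\eta_0$. So it is at least the right side of (\ref{theta}).

For $\rho$ uniform on $(0,L]$, the event $a/c\le\rho\le y$ thus has probability at least $\theta$. Fix a value of $\rho$ for which this holds and let $r=\lceil\rho\rceil$. With probability at least $\theta$ we have $y\ge r$ and $a\le cr$. Call such triples $(k,Q_1,Q_2)$ good.

Extend scalars to an infinite field. For each $k$ choose a linear map from $\cW_k$ to an $r$-dimensional space that is surjective on each of the finitely many spaces $\cW_k\cap(V_1+V_2)$ arising from good triples. A generic map has this property. Apply the direct sum of these maps to all the $V_q$. Take as edges of $\cE_k$ the good query pairs for index $k$, weighted by their probabilities given $k$. Take as vertices their endpoints in the disjoint union of $\cQ_1$ and $\cQ_2$, weighted by their marginal probabilities. Condition (b) of Lemma \ref{core} follows from privacy, and (a) and (c) hold by construction. Finally, $2^U\ge|\cQ_1||\cQ_2|\ge(|\cQ_1|+|\cQ_2|)/2\ge\frac\theta4\lambda^S$.
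\hfill\QED

\medskip
{\it Proof of (\ref{lb}):} For $N=2$ we have $\kappa=1$ and $\sigma=\eta$, so $c=4\eta$ and $\theta=1/2$ satisfy (\ref{theta}). Let $S=\lfloor\log K/(2\log c)\rfloor$. For large $K$ we have $S\ge1$, and hence $S\ge\log K/(4\log c)$. Since $c^S\le\sqrt K$ and $S\le\log K$, we have $\lambda\ge K^{1/3}$ for large $K$. Lemma \ref{reduce} gives $U\ge\frac S3\log K-3$.
\hfill\QED

\medskip
{\it Proof of Theorem \ref{thm:cap}:} With $\eta=(1+\delta)N/(N-1)$ we have
\[
\kappa=\frac{1-(N-2)\delta}{N-1}\ge\frac1{2N},\qquad\sigma=2\kappa+2\delta\le3,
\]
and $\sigma/K\le\delta$ for large $K$. Let $c=1+12N\delta\le7$. The right side of (\ref{theta}) is at least $(\kappa(c-1)-3\delta)/c\ge3\delta/7$, so we may take $\theta=\delta/3$. Let $S=\lfloor\log K/(4\log c)\rfloor$. Since $\delta\le\log c\le18N\delta$, for large $K$ we have
\[
\frac{\log K}{144N\delta}\le S\le\frac{\log K}\delta,\qquad \lambda\ge\frac{\delta^4K^{3/4}}{2304\log^2K}\ge K^{1/3}.
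\]
Lemma \ref{reduce} gives $U\ge\log^2K/(432N\delta)-\log(12/\delta)$, which exceeds the stated bound for large $K$.
\hfill\QED

\subsection{Inner Bound}
We prove Theorem \ref{thm:trade}. By adding zero messages we may assume that $K=h^m$. Choose a prime $p$ with $(hm)^4<p\le2(hm)^4$, let $\F=\F_{p^m}$, and set
\begin{gather*}
t=\lceil m\log p\rceil,\qquad D=mt,\qquad n=(h-1)(D+m),\qquad d=n+D,\\
b=24hm,\qquad\ell=\lceil2hm\log b\rceil,\qquad L=\binom{D+m}m .
\end{gather*}
Then $t=O(m\log(hm))$ and $n/t\le2hm$. Also $d\le hm(t+1)\le(hm)^2(2\log(hm)+1)<p$. As before, $\alpha\mapsto\hat\alpha$ is a bijection from $\F_p^m$ to $\F$, and $\tilde y=(1,y)$.

A \emph{$j$-form} will mean a symmetric $j$-linear form on $\F^{m+1}$. The $j$-forms make up a space of dimension $\binom{j+m}m$, so a $D$-form consists of $L$ symbols. Fixing $e$ arguments of a $j$-form gives a $(j-e)$-form. We write $y^e$ for $e$ copies of the argument $y$, and a dot for the arguments left free.

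Index the messages by the points $x\in\{0,\cdots,h-1\}^m\subseteq\F_p^m$.

\begin{lemma}\label{encode}
[Encoding] There is a $d$-form $P$, depending linearly on the messages, such that for every index $x$ the $D$-form $P(\tilde x^n,\cdot)$ determines $W_x$.
\end{lemma}

{\it Proof:} There are $L$ monomials of degree at most $D$ in $m$ variables. Regard $W_x$ as the list of Taylor coefficients of order at most $D$ at the point $x$. Let $\mathfrak m_x$ be the maximal ideal of $x$ in $\F[y_1,\cdots,y_m]$. The ideals $\mathfrak m_x^{D+1}$ are pairwise comaximal, so some polynomial has the prescribed Taylor coefficients at all the points $x$.

Let $\psi(y)=y(y-1)\cdots(y-h+1)$ and expand this polynomial in the basis $\prod_l\psi(y_l)^{s_l}y_l^{r_l}$, where $s_l\ge0$ and $0\le r_l<h$. The terms with $\sum_ls_l>D$ lie in every $\mathfrak m_x^{D+1}$, so we may delete them. What remains is a polynomial $f$ of degree at most $hD+(h-1)m=d$ with the same Taylor coefficients. Doing this for a basis of the space of message tuples makes $f$ linear in the messages.

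Since $p>d$, there is a unique $d$-form $P$ with $P(\tilde y^d)=f(y)$ as polynomials in $y$. The part of $f(x+y)$ that has degree $j\le D$ in $y$ is $\binom dj P(\tilde x^n,\tilde x^{D-j},(0,y)^j)$, which is determined by $P(\tilde x^n,\cdot)$.
\hfill\QED

\begin{lemma}\label{code}
[List decoding] There is a map $\xi:\F_p^m\to[b]^n$ such that, for every word $w\in[b]^n$, the list
\[
\Lambda(w)=\{\alpha:\ \xi(\alpha)\mbox{ agrees with $w$ in at least $t$ positions}\}
\]
has at most $\ell$ elements.
\end{lemma}

{\it Proof:} This is the usual random coding argument. Choose the words $\xi(\alpha)$ independently and uniformly. For fixed $w$ and $\alpha$,
\[
\Pr[\alpha\in\Lambda(w)]\le\binom nt b^{-t}\le\Big(\frac{3n}{tb}\Big)^t\le4^{-t}.
\]
There are $p^m\le2^t$ values of $\alpha$. So the probability that some list has $\ell+1$ elements is at most $b^n(2^t4^{-t})^{\ell+1}$. This is less than $1$, because $t\ell\ge n\log b$.
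\hfill\QED

\medskip
For $\alpha\in\F_p^m$ let $\tau_\alpha$ be the invertible linear map $(y_0,y)\mapsto(y_0,y-y_0\alpha)$, and let $P_\alpha$ be $P$ composed with $\tau_\alpha$ in every argument. For each $w\in[b]^n$, Lagrange interpolation gives a polynomial $R_w(Z)$ of degree less than $\ell$, whose coefficients are $d$-forms linear in the messages, such that
\begin{equation}\label{interp}
R_w(\hat\alpha)=P_\alpha\qquad\mbox{for all }\alpha\in\Lambda(w).
\end{equation}
Take $R_w=0$ if the list is empty. Both databases can compute all the $P_\alpha$ and $R_w$.

\medskip
{\it Queries.} To retrieve $W_x$, the user draws $\alpha\in\F_p^m$ uniformly and sets $u=x+\alpha$. Independently, for each $s\in[n]$, the user draws $\beta_{s,1},\cdots,\beta_{s,b}\in\F_p^{m+1}$ uniformly subject to $\sum_a\beta_{s,a}=0$. The queries are
\begin{equation}
Q_1=(v_{s,a})_{s\in[n],a\in[b]},\quad v_{s,a}=\beta_{s,a}+\mathbf1[a=\xi_s(\alpha)]\,\tilde u,\qquad\qquad Q_2=(\alpha,\beta).
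\end{equation}

{\it Privacy.} The query $Q_2$ does not involve $x$. Given $\alpha$, the array $v$ is uniform among the arrays with $\sum_av_{s,a}=\tilde u$ for all $s$. This conditional distribution depends only on $u$, and $u$ is uniform for every $x$. So the distribution of $Q_1$ does not depend on $x$ either.

\medskip
{\it Answers.} Database 1 returns the $\ell$ coefficients, each a $D$-form, of
\begin{equation}
G(Z)=\sum_{w\in[b]^n}R_w(Z)(v_{1,w_1},\cdots,v_{n,w_n},\cdot).
\end{equation}
Database 2 knows $\alpha$, so for each $w$ it knows the $d$-form $F_w=R_w(\hat\alpha)-P_\alpha$ and the agreement set $O_w=\{s:w_s=\xi_s(\alpha)\}$. For $e=0,\cdots,t-1$ it returns the $(D+e)$-form
\begin{equation}
H_e=\sum_{w\in[b]^n}\ \sum_{O\subseteq O_w,\ |O|=e}F_w\big((\beta_{s,w_s})_{s\notin O},\cdot\big).
\end{equation}
For fixed queries, both answers are linear in the messages.

\medskip
{\it Correctness.} We have
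\begin{align}
G(\hat\alpha)-P_\alpha(\tilde u^n,\cdot)&=\sum_wF_w(v_{1,w_1},\cdots,v_{n,w_n},\cdot)\label{c1}\\
&=\sum_w\ \sum_{O\subseteq O_w}F_w\big((\beta_{s,w_s})_{s\notin O},\tilde u^{|O|},\cdot\big)\label{c2}\\
&=\sum_{e=0}^{t-1}H_e(\tilde u^e,\cdot).\label{c3}
\end{align}
Here (\ref{c1}) follows from multilinearity and $\sum_av_{s,a}=\tilde u$. In (\ref{c2}) we substitute $v_{s,w_s}=\beta_{s,w_s}+\mathbf1[s\in O_w]\tilde u$ and use the symmetry of $F_w$. For (\ref{c3}), note that $|O_w|\ge t$ means $\alpha\in\Lambda(w)$, and then $F_w=0$ by (\ref{interp}). So only sets $O$ with $|O|<t$ contribute.

The user knows $\alpha$ and $u$, and so obtains the $D$-form $P_\alpha(\tilde u^n,\cdot)$. Since $\tau_\alpha\tilde u=\tilde x$, this form is $P(\tilde x^n,\cdot)$ composed with the invertible map $\tau_\alpha$ in each argument. The user undoes $\tau_\alpha$ and recovers $W_x$ by Lemma \ref{encode}.

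\medskip
{\it Costs.} Database 1 sends $\ell L$ symbols. For $e<t$, the number of symbols in $H_e$ is
\begin{equation}\label{align}
\binom{D+e+m}m=L\prod_{l=1}^e\Big(1+\frac m{D+l}\Big)\le L\Big(1+\frac1t\Big)^t\le3L .
\end{equation}
Hence $\eta\le\ell+3t=O(hm\log(hm))$. The upload is
\[
U\le\big(2nb(m+1)+m\big)\log p=O\big(h^2m^4\log^2(hm)\big).
\]
Finally, $L\le(3(t+1))^m$ and $\log|\F|\le t$, which gives the stated message size.

Taking $h=2$ and $m=\lceil\log K\rceil$ gives (\ref{ub}). Taking $h=\lceil(\log K)^{2/\epsilon}\rceil$ and $m=\lceil\log K/\log h\rceil$ gives $t=O(\log K)$, a message size of $K^{\epsilon/2+o(1)}$ bits, and $U,\eta\le(\log K)^{O(1/\epsilon)}$. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:trade}.
\hfill\QED

\medskip
{\it Remark: Equation (\ref{align}) is where long messages are used. A single coordinate of $H_e(\tilde u^e,\cdot)$ is a polynomial in $u$ with $\binom{e+m}m$ coefficients, far too many to download for one symbol. By symmetry, the $L$ such polynomials have at most $3L$ distinct coefficients between them, up to fixed scalar factors.}

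\medskip
{\it Proof of Corollary \ref{cor}:} We compose schemes, in the spirit of \cite{BIW}. The scheme above has answers of fixed length and is correct for all message values. After padding, it therefore serves arbitrary sufficiently long bit strings with at most twice the download cost. This is the case $T=1$.

For $T>1$, generate $(Q_1,Q_2)$ as above and send $Q_1$ to Database 1. The other $T$ databases list the answers that Database 2 would give to all $K'=|\cQ_2|$ possible queries. With fresh randomness, the user retrieves the entry indexed by $Q_2$ from them, using the $(T-1)$-private scheme for $K'$ messages. Since $\log K'$ is polylogarithmic in $K$, so are the resulting upload and download cost.

A coalition without Database 1 sees only a randomized function of $Q_2$. A coalition of $T$ databases that includes Database 1 sees $Q_1$ and $T-1$ inner queries, which are independent of $(x,Q_1,Q_2)$. Neither coalition learns anything about $x$.
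\hfill\QED

\section{Discussion}\label{sec:disc}
Two databases suffice for polylogarithmic upload and polylogarithmic download cost once the messages have $K^\epsilon$ bits. Equivalently, there are two-query locally decodable codes of length $2^{O(\log^4K(\log\log K)^2)}$ for $K$ long message symbols, whose code symbols are only $O(\log K\log\log K)$ times as long. By (\ref{lb}), linear codes of this kind cannot have polynomial length.

We have not settled the question of \cite{BPP} for one-bit messages. Choosing $\log h=\lceil\sqrt{\log K\log\log K}\rceil$ in Theorem \ref{thm:trade} and downloading a whole message gives total communication $2^{O(\sqrt{\log K\log\log K})}$. This recovers the bound of \cite{DG} without matching vectors, but is weaker than \cite{BPP}. We have also made no attempt to make the databases efficient, and as written they sum over $b^n$ words.

Three questions remain for long messages. The first is the exponent of $\log K$ in $U^*$ at polylogarithmic download cost, which lies between $2$ and $4$. The second is whether a polylogarithmic upload is compatible with a constant download cost, or even with a cost near $N/(N-1)$. Our scheme pays both for the list size $\ell$ and for the $t$ separate degrees of the interference, while Theorems \ref{thm:main} and \ref{thm:cap} exclude, for a fixed constant cost, only uploads of order less than $\log^2K$. The third is whether the converse extends to nonlinear schemes, for which the tensor powers in Lemma \ref{core} have no evident counterpart.

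\begin{thebibliography}{99}
\bibitem{CGKS} B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, ``Private information retrieval,'' \emph{Journal of the ACM}, vol. 45, no. 6, 1998.
\bibitem{SJ_BIA} H. Sun and S. A. Jafar, ``Blind interference alignment for private information retrieval,'' in \emph{Proc. IEEE ISIT}, 2016.
\bibitem{SJ_cap} H. Sun and S. A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 7, 2017.
\bibitem{TSC} C. Tian, H. Sun, and J. Chen, ``Capacity-achieving private information retrieval codes with optimal message size and upload cost,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 11, 2019.
\bibitem{SJ_LDC} H. Sun and S. A. Jafar, ``On the capacity of locally decodable codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 10, 2020.
\bibitem{FIKW} I. Fosli, Y. Ishai, V. I. Kolobov, and M. Wootters, ``On the download rate of homomorphic secret sharing,'' in \emph{Proc. ITCS}, 2022.
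\bibitem{KT} J. Katz and L. Trevisan, ``On the efficiency of local decoding procedures for error-correcting codes,'' in \emph{Proc. ACM STOC}, 2000.
\bibitem{DG} Z. Dvir and S. Gopi, ``2-server PIR with subpolynomial communication,'' \emph{Journal of the ACM}, vol. 63, no. 4, 2016.
\bibitem{BPP} M. Ball, V. Podolskii, and M. Prior, ``Quasipolynomial-size private simultaneous messages, improved PIR and LDC,'' arXiv:2612.15483, 2026.
\bibitem{WdW} S. Wehner and R. de Wolf, ``Improved lower bounds for locally decodable codes and private information retrieval,'' in \emph{Proc. ICALP}, 2005.
\bibitem{GKST} O. Goldreich, H. Karloff, L. J. Schulman, and L. Trevisan, ``Lower bounds for linear locally decodable codes and private information retrieval,'' \emph{Computational Complexity}, vol. 15, no. 3, 2006.
\bibitem{KdW} I. Kerenidis and R. de Wolf, ``Exponential lower bound for 2-query locally decodable codes via a quantum argument,'' \emph{J. Comput. Syst. Sci.}, vol. 69, no. 3, 2004.
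\bibitem{DS} Z. Dvir and A. Shpilka, ``Locally decodable codes with two queries and polynomial identity testing for depth 3 circuits,'' \emph{SIAM J. Comput.}, vol. 36, no. 5, 2007.
\bibitem{KSY} S. Kopparty, S. Saraf, and S. Yekhanin, ``High-rate codes with sublinear-time decoding,'' \emph{Journal of the ACM}, vol. 61, no. 5, 2014.
\bibitem{WY} D. Woodruff and S. Yekhanin, ``A geometric approach to information-theoretic private information retrieval,'' \emph{SIAM J. Comput.}, vol. 37, no. 4, 2007.
\bibitem{Saraogi} S. Saraogi, ``Improved subexponential upper bounds for 3-restricted matching vector families,'' arXiv:2608.27859, 2026.
\bibitem{HN} G. Harder and M. S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Mathematische Annalen}, vol. 212, 1975.
\bibitem{BIW} O. Barkol, Y. Ishai, and E. Weinreb, ``On locally decodable codes, self-correctable codes, and $t$-private PIR,'' \emph{Algorithmica}, vol. 58, no. 4, 2010.
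\end{thebibliography}
\end{document}
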